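\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\ad}{ad}
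\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Actions of lattices below the vcd]{Actions of lattices below the virtual cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hilbert modular group has a finite orbit on every contractible complex of dimension less than its virtual cohomological dimension, and that for Siegel and Hilbert--Siegel modular groups this holds up to an error linear in the genus. For an arbitrary irreducible lattice in a semisimple Lie group, we prove that every such action has a Zariski dense stabilizer.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite, virtually torsion-free group acting simplicially on a contractible simplicial complex $C$. If all stabilizers are finite, then $\dim C$ is at least the {\em virtual cohomological dimension} $\vcd(\Gamma)$. For lattices this bound is attained, even by a classifying space for proper actions. This was proved by Aramayona, Degrijse, Mart\'inez-P\'erez and Souto \cite{ADMS} for classical simple Lie groups, and by Lacoste \cite{Lacoste} for the isometry groups of all symmetric spaces of non-compact type.

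Here we ask how much of the lower bound survives when the action is not proper. Since every group acts on a point, some hypothesis is needed. Let $\od(\Gamma)$ be the least dimension of a contractible simplicial complex on which $\Gamma$ acts {\em without a finite orbit}. For a lattice, the results just quoted give
$$\od(\Gamma)\le\vcd(\Gamma).$$

The inequality $\od(\Gamma)\ge2$ is Serre's property FA \cite{Serre}. Farb \cite{Farb} proved that many non-uniform lattices fix a point in every CAT(0) complex of dimension less than the rank, and Fr\k{a}czyk and Lowe \cite{FL} studied related questions using minimal submanifolds. The problem of computing $\od(\Gamma)$ was posed, for $\SL(n,\BZ)$, by Bader, Bader, Bader and Sauer \cite{BBBS}. They proved that $\od(\Gamma)$ is at least the real rank for every irreducible lattice in a semisimple Lie group with property (T). For the Siegel modular group, this leaves the range $g\le\od(\Sp(2g,\BZ))\le g^2$. Our main result says that for symplectic groups the answer lies near the top of the range.

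\begin{mthm}
Let $K$ be a number field with ring of integers $\CO$ and with $s$ complex places. Let $\Gamma\subset\Sp(2g,K\otimes\BR)$ be a lattice commensurable with $\Sp(2g,\CO)$.
\begin{enumerate}
\item If $\CO$ has infinitely many units and $g\ge1$, then
$$\vcd(\Gamma)-g(s+1)+1\le\od(\Gamma)\le\vcd(\Gamma).$$
\item If $K=\BQ$ and $g\ge3$, then $g^2-2g\le\od(\Gamma)\le g^2=\vcd(\Gamma)$.
\end{enumerate}
\end{mthm}

If $K$ has degree $m$, then $\vcd(\Gamma)=mg(g+1)-g(s+1)$. The ratio $\od(\Gamma)/\vcd(\Gamma)$ therefore tends to $1$ with $g$. For totally real $K\ne\BQ$ the error is at most $g-1$, whatever the degree. For Hilbert modular groups, which do not have property (T), we obtain the exact value.

\begin{cor}\label{hilbert}
If $\Gamma$ is an irreducible non-uniform lattice in $\SL(2,\BR)^m$ with $m\ge2$, then $\od(\Gamma)=\vcd(\Gamma)=2m-1$.
\end{cor}

Thus, for these groups, allowing arbitrary stabilizers of infinite index saves no dimension at all. In the remaining cases we do not know whether the error terms are necessary.

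Nothing of this kind holds for all lattices, since there are lattices in $\SO(1,n)$ which map onto $\BZ$ for every $n\ge2$ \cite{Millson}. However, if finite index is weakened to Zariski density, then the sharp bound holds without exception.

\begin{thm}\label{dense}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group with trivial center and without compact factors. If $\Gamma$ acts on a contractible simplicial complex of dimension less than $\vcd(\Gamma)$, then the stabilizer of some vertex is Zariski dense.
\end{thm}

In all our lower bounds, ``contractible'' may be replaced by ``acyclic over some field''.

Let us describe the proof of the Main Theorem, and with it the contents of the paper. In \cite{ADMS} the key step is to estimate the dimension of the singular set of an action. The obstacle to doing this here is that stabilizers may be Zariski dense subgroups of infinite index, about which little is known. We only use one fact about them, recalled in Section \ref{sec:prelim}: they cannot contain too many unipotent elements. In Section \ref{sec:rich} we deduce that a subgroup of infinite index with many unipotent elements canonically preserves an isotropic subspace or a partial orthogonal decomposition.

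Now consider the join of $C$ with the rational Tits building, and in it the frontier of the region where stabilizers have many unipotent elements. This frontier carries the fundamental class of the Borel--Serre boundary. Over a chamber of the building its stabilizers are polycyclic, and there a dimension count becomes possible. The count is done in Section \ref{sec:borel}. Theorem \ref{dense} uses the same join, but is otherwise independent, and is proved in Section \ref{sec:dense}. The Main Theorem and Corollary \ref{hilbert} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant homology}
Homology is taken with coefficients in a fixed field, and acyclicity refers to this field. All actions on complexes are simplicial. After a barycentric subdivision we may, and will, assume that the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise. We identify a poset with its order complex.

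We write $H^\Gamma_*(Y,Y')$ for the homology of the Borel construction of a pair of $\Gamma$-complexes. If $Y$ is acyclic, then $H^\Gamma_*(Y)=H_*(\Gamma)$. The filtration by skeleta gives the following, see \cite[VII.7]{Brown}.

\begin{lem}\label{vanish}
If $\dim\sigma+\cd(\Gamma_\sigma)<n$ for every simplex $\sigma$ of $Y$ which is not in $Y'$, then $H_n^\Gamma(Y,Y')=0$.\qed
\end{lem}

The Hirsch length of a polycyclic group $F$ is denoted by $h(F)$. If $F$ is torsion-free, then $\cd(F)=h(F)$.

\subsection{The Borel--Serre bordification}\label{sec:BS}
Let $\Gamma$ be a torsion-free irreducible lattice in a connected semisimple Lie group $G$ with finite center and without compact factors. Let $X$ be the symmetric space, $D=\dim X$ and $M=\Gamma\bs X$. The manifold $M$ is orientable. By Margulis's theorem \cite{Margulis}, either $\Gamma$ is arithmetic or $G$ has real rank one.

Suppose that $\Gamma$ is non-uniform. In the arithmetic case we pass to a finite index subgroup consisting of rational points. We then let $\Delta$ be the rational Tits building, whose simplices are the proper rational parabolic subgroups $P$. In real rank one, $\Delta$ is the discrete set of parabolic subgroups fixing a cusp of $\Gamma$. Put $r=\dim\Delta+1$. We will use the following facts from \cite{BS,GR}.
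\begin{itemize}
\item $X$ is the interior of a manifold with corners $\bar X$ on which $\Gamma$ acts freely, properly and cocompactly.
\item $\partial\bar X$ is covered by a locally finite family of closed contractible faces $\bar e(P)$, indexed by the vertices of $\Delta$. The nerve of this cover is $\Delta$. The intersection corresponding to a simplex $P$ is contractible, and is again denoted by $\bar e(P)$.
\item $\cd(\Gamma)=D-r$.
\end{itemize}
If $\Gamma$ is uniform we put $\Delta=\emptyset$ and $r=0$, so that the last formula still holds.

By the second fact, $H_*^\Gamma(\Delta)$ is the homology of the closed manifold $\Gamma\bs\partial\bar X$. As this manifold bounds $\Gamma\bs\bar X$, we get the following.

\begin{lem}\label{boundaryclass}
If $\Gamma$ is non-uniform, there is a non-zero class $z\in H^\Gamma_{D-1}(\Delta)$ whose image in $H_{D-1}(\Gamma)$ is zero.\qed
\end{lem}

\subsection{Symplectic groups}\label{sec:sp}
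The notation introduced here is used in Sections \ref{sec:rich}, \ref{sec:borel} and \ref{sec:main}. The field $K$ and the integer $g$ are as in one of the two cases of the Main Theorem, and $m=[K:\BQ]$. In particular, ``$K\ne\BQ$'' will always mean that $\CO$ has infinitely many units. The group $\Gamma$ is a torsion-free subgroup of finite index in $\Sp(2g,\CO)$, and $E=K^{2g}$ carries the symplectic form $\omega$. The building $\Delta$ is the poset of non-zero isotropic subspaces of $E$, so $r=g$. We write
\begin{equation}\label{eq:d}
d=\cd(\Gamma)=D-g=mg(g+1)-g(s+1).
\end{equation}

The pointwise stabilizer of a Lagrangian $L$ is identified with the additive group $\Sym^2L$, where the product $xy$ acts by
$$v\mapsto v+\omega(v,x)y+\omega(v,y)x.$$
For a line $\ell=Kx$, the group of transvections along $\ell$ is $T_\ell=Kx^2$. We say that $H\subset\Gamma$ {\em contains a lattice in} a unipotent group $U$ if $H\cap U$ has finite index in $\Gamma\cap U$.

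\begin{thm}\label{inputs}
Let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item {\rm(McLaughlin \cite{McLaughlin})} An irreducible subgroup of $\Sp(E)$ generated by groups of the form $T_\ell$ is equal to $\Sp(E)$.
\item {\rm(Vaserstein \cite{Vaserstein}, see also \cite{Liehl})} If $\CO$ has infinitely many units, then the upper and lower elementary matrices over a non-zero ideal generate a subgroup of finite index in $\SL(2,\CO)$.
\item {\rm(Tits \cite{Tits})} If $g\ge2$ and $H$ contains a lattice in every root group, then $H$ has finite index.
\item {\rm(Venkataramana \cite[Theorem 3.5]{Venky}, see also \cite{SV})} Let $K=\BQ$ and $g\ge2$. If $H$ is Zariski dense and meets the highest and the second highest root groups non-trivially, then $H$ has finite index.
\end{enumerate}
\end{thm}

The two root groups in (4) are $\BQ x^2$ and $\BQ xy$, where $x,y$ is any basis of an isotropic plane.

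\section{Subgroups with many unipotent elements}\label{sec:rich}

For a subgroup $H\subset\Gamma$, let $\CT(H)$ be the set of lines $\ell$ such that $H$ contains a lattice in $T_\ell$, and let $W(H)\subset E$ be their span. We make $\CT(H)$ into a graph by joining two lines when they are not orthogonal. Call $H$ {\em rich} if
\begin{itemize}
\item $K\ne\BQ$ and $\CT(H)\ne\emptyset$, or
\item $K=\BQ$ and $H$ contains a lattice in $\BQ x^2+\BQ xy$ for some basis $x,y$ of some isotropic plane.
\end{itemize}
Otherwise $H$ is {\em poor}. These notions are invariant under conjugation and commensurability, and subgroups of poor groups are poor. In both cases a rich group has $W(H)\ne0$.

\begin{lem}\label{finiteindex}
If $H$ is rich, $\CT(H)$ is connected and $W(H)=E$, then $H$ has finite index in $\Gamma$.
\end{lem}

\begin{proof}
Let $Q$ be the group generated by the $T_\ell$ with $\ell\in\CT(H)$. A subspace invariant under $T_\ell$ either contains $\ell$ or is orthogonal to it. Hence a non-zero $Q$-invariant subspace contains one line of $\CT(H)$, and by connectedness it contains all of them. So $Q$ is irreducible, and $Q=\Sp(E)$ by Theorem \ref{inputs}(1).

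If $K=\BQ$, then the Zariski closure of $H$ contains $Q$, and Theorem \ref{inputs}(4) applies.

Suppose $K\ne\BQ$. If $\ell,\ell'\in\CT(H)$ are not orthogonal, then by Theorem \ref{inputs}(2) the group $H$ contains a finite index subgroup of $\Gamma\cap\Sp(\ell+\ell')$. For $g=1$ we are done. In general, it follows that every line in $\ell+\ell'$ belongs to $\CT(H)$. Thus $\CT(H)$ is invariant under $Q$, and so consists of all lines. Since $2xy=(x+y)^2-x^2-y^2$, the group $H$ contains a lattice in every root group, and Theorem \ref{inputs}(3) applies.
\end{proof}

A {\em partial decomposition} is a non-empty set $\{W_1,\dots,W_t\}$, different from $\{E\}$, of mutually orthogonal non-zero non-degenerate subspaces of $E$, called its blocks. Let $\CR$ be the poset of partial decompositions, where $\rho\le\rho'$ if every block of $\rho$ lies in a block of $\rho'$. The {\em rank} $\sum_i(\dim W_i-1)$ is strictly increasing on $\CR$ and takes values between $1$ and $2g-2$. Hence
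\begin{equation}\label{eq:chains}
\text{every chain in $\CR$ has at most $2g-2$ elements.}
\end{equation}
We regard the join $\CR*\Delta$ as a poset, with $\CR$ placed below $\Delta$.

Suppose that $H$ is rich, has infinite index, and that $W(H)$ is non-degenerate. The spans of the components of $\CT(H)$ are mutually orthogonal and have sum $W(H)$, so each of them is non-degenerate. By Lemma \ref{finiteindex} they form a partial decomposition $\rho(H)$. If $H\subset H'$ are two such groups, then $\rho(H)\le\rho(H')$.

Now let $H_0\subset\dots\subset H_p$ be any chain of rich subgroups of infinite index. The subspaces $W(H_i)$ are nested, so their radicals are mutually orthogonal and the sum $I$ of these radicals is isotropic. We define
\begin{equation}\label{eq:label}
\lambda(H_0,\dots,H_p)=
\begin{cases}
I\in\Delta&\text{if }I\ne0,\\
\rho(H_p)\in\CR&\text{if }I=0.
\end{cases}
\end{equation}

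\begin{lem}\label{label}
The map $\lambda$ to $\CR*\Delta$ is equivariant, and it is order-preserving with respect to inclusion of chains. If $H$ is the stabilizer in $\Gamma$ of a flag of isotropic subspaces with largest member $I$, then $H$ is rich and the radical of $W(H)$ is $I$.
\end{lem}

\begin{proof}
Enlarging a chain enlarges both the sum of the radicals and the largest group, which gives the first claim. The stabilizer of a flag contains a lattice in a maximal unipotent subgroup, so it is rich. Finally, a non-trivial transvection along $\ell$ preserves the flag exactly when $\ell\subset I^\perp$, so $W(H)=I^\perp$.
\end{proof}

\section{Commensurators in Borel subgroups}\label{sec:borel}

In this section we show that a poor subgroup of a Borel subgroup and its commensurator cannot both be large.

\subsection{An inequality for Hirsch lengths}
Fix an orthogonal decomposition $E=E_1\oplus E_2$ with $\dim E_i=2g_i$, where $g_1\ge1$ and $g_2\ge0$. Fix Lagrangians $L_i\subset E_i$ and a complete flag in each $L_i$. Let $B_i\subset\Sp(E_i)$ be the stabilizer of this flag. The kernel of the action of $B_1\times B_2$ on $L_1\oplus L_2$ is
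$$A=\Sym^2L_1\oplus\Sym^2L_2.$$
Let $\fb$ be the Lie algebra of pairs of flag-preserving endomorphisms of $L_1$ and $L_2$. It acts on $A$, and $\fb$ and $A$ have the same dimension $k$ over $\BQ$, given by
$$2k=mg(g+1)-2mg_1g_2.$$
Put $\delta=0$ if $K\ne\BQ$, and $\delta=\lceil g_1/2\rceil+\lceil g_2/2\rceil$ if $K=\BQ$. The proof of the next lemma uses an argument of Flanders \cite{Flanders} on linear spaces of matrices.

\begin{lem}\label{functional}
Let $F\subset\Gamma$ be poor, and let $V$ be the $\BQ$-span of $F\cap A$. There is a $\BQ$-linear map $\xi:A\to\BQ$ vanishing on $V$ such that the pairing
$$\fb\times A\to\BQ,\qquad(b,a)\mapsto\xi(b\cdot a)$$
has rank at least $k-\delta$.
\end{lem}

\begin{proof}
Let $V_0$ be the largest $K$-subspace of $V$, and let $Z\subset\operatorname{Hom}_K(A,K)$ be its annihilator. The functionals $\varphi\in\operatorname{Hom}_K(A,K)$ with $\Tr_{K/\BQ}\varphi(V)=0$ form a $\BQ$-subspace. Their common kernel is $V_0$, so they span $Z$ over $K$ and are Zariski dense in it.

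View an element of $Z$ as a pair of symmetric bilinear forms on $L_1$ and $L_2$. By density we may choose $\varphi$ with $\Tr_{K/\BQ}\varphi(V)=0$ whose rank on each product of two members of either flag is maximal among elements of $Z$. Put $\xi=\Tr_{K/\BQ}\circ\varphi$.

Fix $i$, and denote the flag in $L_i$ by $L^1\subset L^2\subset\cdots$. For the rest of this proof, orthogonality refers to $\varphi$. We claim that
\begin{equation}\label{eq:flanders}
x\in L^p,\quad y\in L^q,\quad x\perp L^q,\quad y\perp L^p
\quad\Longrightarrow\quad xy\in V_0.
\end{equation}
Indeed, choose a maximal non-zero minor of $\varphi$ on $L^p\times L^q$, and border it by $x$ and $y$. For $\psi\in Z$, the bordered minor of $\varphi+t\psi$ vanishes identically in $t$, by maximality. Its linear coefficient is a non-zero multiple of $\psi(x,y)$. So every $\psi\in Z$ kills $xy$, which proves the claim.

If $K\ne\BQ$, then $V_0$ contains no non-zero square $x^2$, because $F$ is poor. By \eqref{eq:flanders}, the form $\varphi$ is non-degenerate on every $L^p$. Hence $L_i$ is an orthogonal sum of anisotropic lines adapted to the flag.

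If $K=\BQ$, then no non-zero $x\in L^p$ is orthogonal to $L^{p+1}$. Otherwise the vectors of $L^{p+1}$ orthogonal to $L^p$ would form a space of dimension at least two containing $x$, and \eqref{eq:flanders} would make $F$ rich. Thus, as long as $\dim L_i\ge2$, either $L^1$ is anisotropic or $L^2$ is a hyperbolic plane. Split off this summand and repeat the argument in its orthogonal complement. We obtain an orthogonal decomposition of $L_i$, adapted to the flag, into anisotropic lines, hyperbolic planes and possibly one final null line.

The left kernel of the pairing consists of the elements of $\fb$ which are skew-adjoint for $\varphi$. Such an element preserves every member of the flag and its orthogonal, and hence every summand. It vanishes on the anisotropic lines, and each of the other summands contributes one dimension. There are at most $\delta$ of those.
\end{proof}

\begin{prop}\label{hirsch}
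Let $F$ and $N$ be subgroups of $\Gamma\cap(B_1\times B_2)$. If $F$ is poor and is commensurated by $N$, then
$$h(F)+h(N)\le mg(g+1)-2mg_1g_2+2\delta-1.$$
\end{prop}

\begin{proof}
Let $V$ and $V'$ be the real spans of $F\cap A$ and $N\cap A$ in $A\otimes_\BQ\BR$. Let $\bar B$ be the group of pairs of flag-preserving $K\otimes\BR$-linear automorphisms of $L_1\otimes_\BQ\BR$ and $L_2\otimes_\BQ\BR$. Its Lie algebra is $\fb\otimes_\BQ\BR$. The images $\bar F$ and $\bar N$ of $F$ and $N$ in $\bar B$ preserve a lattice, so they are discrete and consist of elements of real determinant $\pm1$. We have
$$h(F)=\dim V+h(\bar F),\qquad h(N)=\dim V'+h(\bar N).$$
Take $\xi$ as in Lemma \ref{functional}. If a subspace of $\fb\otimes\BR$ and a subspace of $A\otimes\BR$ are orthogonal for the pairing, then their dimensions add up to at most $k+\delta$. We will also use that a discrete polycyclic subgroup of a real algebraic group $R$ has Hirsch length at most $\dim R$.

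Let $R_1\subset\bar B$ be the stabilizer of $V$. As $\xi(V)=0$, its Lie algebra is orthogonal to $V$. It contains $\bar N$ and the scalar $2$, which together generate a discrete group isomorphic to $\bar N\times\BZ$. Therefore
$$h(\bar N)+1+\dim V\le k+\delta.$$

Let $R_2\subset R_1$ be the subgroup acting trivially on $(V+V')/V$. Its Lie algebra maps $V'$ into $V$, so it is orthogonal to $V'$. If $a\in N\cap A$ and $f$ belongs to the finite index subgroup $F\cap a^{-1}Fa$ of $F$, then $afa^{-1}f^{-1}\in F\cap A$. Applying this to generators of $N\cap A$, we see that a finite index subgroup of $\bar F$ lies in $R_2$. Therefore
$$h(\bar F)+\dim V'\le k+\delta.$$
The proposition is the sum of these two inequalities.
\end{proof}

\subsection{The dimension count}
Let $j$ be the error term in the Main Theorem, that is,
\begin{equation}\label{eq:j}
j=g(s+1)-1\ \text{ if }K\ne\BQ,\qquad j=2g\ \text{ if }K=\BQ.
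\end{equation}
Let $c$ be a chamber of $\Delta$ and let $\Lambda=\Gamma_c$, a polycyclic group. As in \cite{LW}, we organize subgroups by commensurability. Let $\CV$ be the set of commensurability classes $[F]$ of poor subgroups $F\subset\Lambda$ with $h(F)>j$, ordered by virtual inclusion.

Let $J$ be the following $\Lambda$-subcomplex of the join $\CR*\CV$. A chain in $\CR$ and a chain in $\CV$, one of which may be empty, span a simplex of $J$ if each group in the second chain virtually preserves each partial decomposition in the first.

\begin{prop}\label{count}
Every simplex $\nu$ of $J$ satisfies $\dim\nu+h(\Lambda_\nu)<d$.
\end{prop}

\begin{proof}
Suppose that $\nu$ has $a$ vertices in $\CR$ and $b$ vertices in $\CV$. If $a=0$, put $E_1=E$. If $a>0$, let $E_1$ be a proper subspace which is a sum of blocks of one of the partial decompositions in $\nu$. Put $E_2=E_1^\perp$. By \eqref{eq:chains} we have, in either case,
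\begin{equation}\label{eq:a}
a\le2g_1g_2.
\end{equation}
The stabilizer of $E_1$ in $\Lambda$ is triangularizable over $K$. It therefore preserves a complete isotropic flag in each $E_i$, and lies in a group $B_1\times B_2$ as above. It contains a finite index subgroup $N$ of $\Lambda_\nu$.

Suppose that $b=0$. The groups $B_1\times B_2$ and the Borel subgroup of $\Sp(E)$ have the same maximal tori up to isomorphism, and their unipotent radicals have $K$-dimensions $g_1^2+g_2^2$ and $g^2$. So $\Gamma\cap(B_1\times B_2)$ has Hirsch length $d-2mg_1g_2$. Since $\dim\nu=a-1$, the claim follows from \eqref{eq:a}.

Suppose that $b>0$, and let $[F]$ be the largest vertex of $\nu$ in $\CV$. We may assume that $F$ preserves $E_1$. Hirsch length is strictly increasing on $\CV$, so $b\le h(F)-j$. Proposition \ref{hirsch} and \eqref{eq:d} give
$$\dim\nu+h(N)\le d-1+(a-2mg_1g_2+2\delta)+\bigl(g(s+1)-1-j\bigr).$$
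If $K\ne\BQ$, then the last bracket is zero, $\delta=0$, and \eqref{eq:a} finishes the proof.

If $K=\BQ$, we need $a-2g_1g_2+2\delta\le g+1$. This is clear if $a=0$. If $1\le a\le2g-3$, it follows from $2g_1g_2\ge2g-2$ and $2\delta\le g+2$. If $a=2g-2$, then $\nu$ contains a partial decomposition of rank $2$, which consists of two planes. As $g\ge3$, we may take $E_1$ to be their sum. Then $g_1$ is even, so $2\delta\le g+1$, and we conclude by \eqref{eq:a}.
\end{proof}

\section{Zariski dense stabilizers}\label{sec:dense}

In this section we prove Theorem \ref{dense}. The notation is that of Section \ref{sec:BS}, and $G$ has trivial center. The idea is to attach to every infinite, non-dense subgroup a convex subset of $X$. The subsets attached to a chain of subgroups will have a common point, and yet all of them will miss one fixed orbit.

For $x\in X$, let $\theta_x$ be the corresponding Cartan involution of the Lie algebra $\fg$, and let $\|\cdot\|_x$ be the associated Euclidean norm on $\bigwedge^*\fg$. For $H\subset\Gamma$, let $\fh\subset\fg$ be the Lie algebra of the Zariski closure of $H$, and let $\fn\subset\fh$ be that of its unipotent radical. We call $H$ {\em reductive} if $\fn=0$. Otherwise we choose a non-zero vector $w_H\in\bigwedge^{\dim\fn}\fn$.

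\begin{lem}\label{closures}
Let $H\subset\Gamma$ be infinite and not Zariski dense. Then $\fh$ is not an ideal of $\fg$. If $H$ is not reductive, then $\inf_{\gamma\in\Gamma}\|w_H\|_{\gamma x}>0$ for all $x\in X$.
\end{lem}

\begin{proof}
Suppose first that $G$ has real rank at least two. Then, up to finite index, $\Gamma$ lifts to an arithmetic subgroup of a $\BQ$-simple group with real Lie algebra $\fg'=\fg\oplus\mathfrak c$, where $\mathfrak c$ is compact. The Zariski closure of the lift of $H$ has a rational Lie algebra $\fh'$ which projects onto $\fh$.

If $\fh$ contained a simple ideal $\mathfrak a$ of $\fg$, then by Levi's theorem $\mathfrak a$ would lift to $\fh'$. Being non-compact, the lift projects trivially to $\mathfrak c$, so $\mathfrak a\subset\fh'$. The largest ideal of $\fg'$ contained in $\fh'$ would then be rational and non-zero, hence equal to $\fg'$. This contradicts the assumption on $H$. If $\fn\ne0$, then $\fg'$ contains non-zero rational nilpotent elements. Thus $\mathfrak c=0$ and $\fn$ is rational, so the orbit $\Gamma w_H$ is contained in a lattice of $\bigwedge^*\fg$.

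In real rank one $\fg$ is simple, so the first claim is clear. If $\fn\ne0$, then $H$ fixes the unique point at infinity fixed by $\exp\fn$, and $\exp\fn$ lies in the corresponding horospherical group $U$. This point is a cusp. Otherwise $H$ would be generated by a hyperbolic element, and would be reductive. So $\Gamma x$ misses a horoball, and each of its points has the form $ua_tx$ with $u\in U$ and $t\le t_0$, where $a_t$ translates $x$ towards the cusp. Hence $\|w_H\|_{ua_tx}=\|a_{-t}u^{-1}w_H\|_x$ is at least a constant times $\|u^{-1}w_H\|_x$. This is bounded away from zero, because orbits of unipotent groups are closed.
\end{proof}

We will use the following standard facts on a connected reductive group $\mathbf R$ over $\BR$. A Cartan involution of a reductive subgroup extends to $\mathbf R$, and a reductive subgroup of a parabolic subgroup lies in a Levi factor \cite{Mostow55,Mostow56}. A connected non-reductive subgroup lies in a proper parabolic subgroup \cite{BT}.

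\begin{lem}\label{chain}
Let $\mathbf H_1\subset\dots\subset\mathbf H_p$ be connected $\BR$-subgroups of $\mathbf R$. There are a Cartan involution $\theta$ of $\mathbf R$ and an element $v$ of its real Lie algebra, with $\theta v=-v$, such that:
\begin{enumerate}
\item the Lie algebra of every reductive $\mathbf H_i$ is stable under $\theta$ and $\ad v$;
\item the Lie algebra of the unipotent radical of every $\mathbf H_i$ lies in the sum of the positive eigenspaces of $\ad v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\dim\mathbf R+p$, the case $p=0$ being trivial. If $\mathbf H_p$ is reductive, apply the inductive hypothesis to the shorter chain inside $\mathbf H_p$, and extend $\theta$ to $\mathbf R$.

Otherwise, let $\mathbf P\supset\mathbf H_p$ be a proper parabolic subgroup. Choose a Levi factor $\mathbf L$ containing the largest reductive member of the chain, if there is one. Apply the inductive hypothesis to the projection of the chain to $\mathbf L$, obtaining $\theta$ and $v'$, and extend $\theta$ to $\mathbf R$. The split center of $\mathbf L$ has in its Lie algebra an element $v''$ whose eigenvalues on the unipotent radical of $\mathbf P$ are positive, and $\theta v''=-v''$. The projection to $\mathbf L$ fixes the reductive members of the chain, and maps unipotent radicals into unipotent radicals. So $v=v'+tv''$ works for large $t$.
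\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may pass to a finite index subgroup, so that Section \ref{sec:BS} applies. Suppose that $\Gamma$ acts on an acyclic complex $C$ and that no stabilizer is Zariski dense. By repeatedly adding chains which bound, we find a countable invariant acyclic subcomplex, so we may assume that $C$ is countable. The join $Y=C*\Delta$ is acyclic, has dimension $\dim C+r$, and has no Zariski dense stabilizers. We have to show that $\dim Y\ge D$. Let $Y_{\rm sing}$ be the subcomplex of simplices with non-trivial stabilizer.

{\em The convex sets.} We attach a closed convex set $T_\sigma\subset X$ to each simplex $\sigma$ of $Y$. Write $H=\Gamma_\sigma$. If $H$ is trivial, put $T_\sigma=X$. If $H$ is infinite and reductive, put
$$T_\sigma=\{x\in X\mid\theta_x\fh=\fh\}.$$
Let $x\in T_\sigma$ and $\theta_xv=-v$. The product of the Cartan involutions at $\exp(v)x$ and at $x$ is $e^{2\ad v}$, so $\exp(v)x\in T_\sigma$ if and only if $v$ normalizes $\fh$. Thus $T_\sigma$ is a totally geodesic submanifold. It is proper, since the $(-1)$-eigenspace of $\theta_x$ generates $\fg$ and $\fh$ is not an ideal. Choose a point $x_0$ outside these countably many submanifolds. Finally, if $H$ is not reductive, put
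$$T_\sigma=\Bigl\{x\in X\ \Big|\ \|w_H\|_x\le\tfrac12\inf_{\gamma\in\Gamma}\|w_H\|_{\gamma x_0}\Bigr\}.$$
This set is convex, because $\|w_H\|^2$ is a positive combination of exponentials along every geodesic.

The family $T_\sigma$ is equivariant, and $T_\sigma$ misses $\Gamma x_0$ whenever $\sigma\subset Y_{\rm sing}$. For every chain $\tau$ of simplices, the set $T_\tau=\bigcap_{\sigma\in\tau}T_\sigma$ is non-empty. To see this, apply Lemma \ref{chain} to the identity components of the Zariski closures of the stabilizers, and write $\theta=\theta_x$. The geodesic $\exp(tv)x$ lies in the sets of reductive type, and along it the norms of the vectors $w_H$ tend to zero. By Lemma \ref{closures} it eventually enters the remaining sets.

{\em The map $\Phi$.} Let $\pi_\tau$ be the nearest point projection to $T_\tau$. In the second barycentric subdivision, a point of $Y$ has the form $y=\sum t_i\tau_i$ with $\tau_0\subset\dots\subset\tau_q$ and $t_i>0$. Let $\Phi(y,x)$ be the center of mass of the points $\pi_{\tau_i}(x)$ with weights $t_i$. This defines a continuous equivariant map $\Phi:Y\times X\to X$. By convexity $\Phi(y,x)\in T_{\tau_0}$, so
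\begin{equation}\label{eq:miss}
\Phi(Y_{\rm sing}\times X)\subset X\setminus\Gamma x_0.
\end{equation}

{\em The cusps.} Let $P$ be a simplex of $\Delta$. The Zariski closure of $\Gamma_P$ has the same unipotent radical as $P$, since its identity component is normal in $P$ and contains this radical. In horospherical coordinates one sees that $\|w_{\Gamma_P}\|_x\to0$ as $x$ tends to any point of $\bar e(P)$. So $T_P$ contains the intersection of $X$ with a neighborhood of $\bar e(P)$.

Fix an invariant metric on $\bar X$. By cocompactness and local finiteness there is $\epsilon>0$ with the following property: if $x\in X$ is at distance less than $\epsilon$ from the faces of some vertices of $\Delta$, then these vertices span a simplex $P$ and $x\in T_P$. Let $\Omega\subset X$ be the set of points at distance less than $\epsilon$ from $\partial\bar X$, which is empty if $\Gamma$ is uniform. The weights $\max\{0,\epsilon-\operatorname{dist}(x,\bar e(P))\}$ define an equivariant map $\phi:\Omega\to\Delta$, and by construction
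$$\Phi(\phi(x),x)=x\qquad\text{for all }x\in\Omega.$$
Let $\Omega'\subset Y_{\rm sing}\times X$ be the graph of $\phi$.

{\em Conclusion.} Since $Y$ is acyclic, the projection $(Y\times X,\Omega')\to(X,\Omega)$ induces an isomorphism in equivariant homology. So does $\Phi$, which is homotopic to the projection along geodesics, relative to $\Omega'$. Since $\Gamma$ acts cocompactly on $X\setminus\Omega$, the orientation of $M$ defines a class in $H^\Gamma_D(X,\Omega)$ with non-zero image in $H_D^\Gamma(X,X\setminus\Gamma x_0)$. Hence
$$\Phi_*:H_D^\Gamma(Y\times X,\Omega')\to H_D^\Gamma(X,X\setminus\Gamma x_0)$$
is non-zero. By \eqref{eq:miss} it factors through $H_D^\Gamma(Y,Y_{\rm sing})$. Lemma \ref{vanish} now gives $\dim Y\ge D$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The upper bounds follow from \cite{ADMS,Lacoste}. For the lower bounds we may pass to a finite index subgroup, so we return to the notation of Section \ref{sec:sp}. With $d$ and $j$ as in \eqref{eq:d} and \eqref{eq:j}, it remains to prove the following.

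\begin{thm}
If $\Gamma$ acts on an acyclic complex $C$ without a finite orbit, then $\dim C\ge d-j$.
\end{thm}

\begin{proof}
We may assume that $C$ is finite dimensional. The join $Y=C*\Delta$ is acyclic, has dimension $\dim C+g$, and all its stabilizers have infinite index. Call a simplex of $Y$ rich or poor according to its stabilizer.

{\em Step 1: the frontier of the rich part.}
Let $\CY$ be the poset of non-empty chains of simplices of $Y$. Its order complex is the second barycentric subdivision of $Y$. Let $\CY_+$ consist of the chains with at least one rich member, and $\CY_-$ of those with at least one poor member. Both are closed upwards, so their order complexes cover $\CY$. Put $\CP=\CY_+\cap\CY_-$. The stabilizer of every element of $\CP$ is poor. Moreover, every element of $\CP$ has at least two members, so
\begin{equation}\label{eq:dimP}
\dim\CP\le\dim C+g-1.
\end{equation}

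Applying \eqref{eq:label} to the stabilizers of the rich members of a chain, we get an equivariant simplicial map
$$\lambda:\CY_+\to\CR*\Delta.$$
By Lemma \ref{label}, the subdivided building lies in $\CY_+$, and on it $\lambda$ sends a chain of flags to the largest subspace which occurs. This is a simplicial approximation of the identity of $\Delta$, so it is equivariantly homotopic to the identity.

Let $z\in H^\Gamma_{D-1}(\Delta)$ be the class of Lemma \ref{boundaryclass}. It vanishes in $H^\Gamma_{D-1}(\CY)=H_{D-1}(\Gamma)$. By the Mayer--Vietoris sequence, its image in $H_{D-1}^\Gamma(\CY_+)$ comes from a class $\beta\in H^\Gamma_{D-1}(\CP)$. Thus $\lambda_*\beta$ is the image of $z$ in $H^\Gamma_{D-1}(\CR*\Delta)$.

{\em Step 2: passing to a chamber.}
Let $\Delta_0$ be the $(g-2)$-skeleton of $\Delta$. Its stabilizers have cohomological dimension at most $d$, and $g-2+d=D-2$. So $H^\Gamma_{D-1}(\Delta_0)=0$ by Lemma \ref{vanish}, and $z$ has non-zero image in
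$$H^\Gamma_{D-1}(\Delta,\Delta_0)=\bigoplus_cH^{\Gamma_c}_{D-1}(c,\partial c).$$
Here $c$ runs over representatives of the orbits of chambers. Fix $c$ for which the component $z_c$ is non-zero, and let $\Lambda=\Gamma_c$.

Put $\CP_c=\CP\cap\lambda^{-1}(\CR*c)$ and $\partial\CP_c=\CP\cap\lambda^{-1}(\CR*\partial c)$. Each simplex of $\CR*\Delta$ outside $\CR*\Delta_0$ contains exactly one chamber. Hence the equivariant homology of the pair $(\CR*\Delta,\CR*\Delta_0)$, and that of its preimage in $\CP$, split in the same way over the orbits of chambers. Taking the component of $\beta$ at $c$, we obtain a class
$$\beta_c\in H^\Lambda_{D-1}(\CP_c,\partial\CP_c)$$
such that $\lambda_*\beta_c$ is the image of $z_c$ in $H^\Lambda_{D-1}(\CR*c,\CR*\partial c)$.

Let $J\supset\CR$ be the complex of Proposition \ref{count}. The simplices of $J*c$ outside $(J*\partial c)\cup c$ are the joins $\nu*c$ with $\nu$ a simplex of $J$. Such a join has dimension $\dim\nu+g$ and stabilizer $\Lambda_\nu$. By Proposition \ref{count} and Lemma \ref{vanish},
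$$H^\Lambda_D\bigl(J*c,(J*\partial c)\cup c\bigr)=0.$$
The exact sequence of the triple shows that $H^\Lambda_{D-1}(c,\partial c)$ injects into $H^\Lambda_{D-1}(J*c,J*\partial c)$. Therefore
\begin{equation}\label{eq:nonzero}
\lambda_*\beta_c\ne0\quad\text{in }H^\Lambda_{D-1}(J*c,J*\partial c).
\end{equation}

{\em Step 3: removing the large stabilizers.}
Define a map on the vertices $\tau$ of $\CP_c$ by
$$\mu(\tau)=
\begin{cases}
[\Lambda_\tau]\in\CV&\text{if $\lambda(\tau)\in c$ and $h(\Lambda_\tau)>j$,}\\
\lambda(\tau)&\text{otherwise.}
\end{cases}$$
This makes sense because $\Lambda_\tau$ is poor.

Consider a simplex $\tau_0<\dots<\tau_p$ of $\CP_c$. The groups $\Lambda_{\tau_i}$ decrease with $i$, and the vertices with $\lambda(\tau_i)\in\CR$ come before all the others. Hence the values of $\mu$ in $\CV$ form a chain, and the corresponding groups preserve the values of $\lambda$ in $\CR$. So all the $\lambda(\tau_i)$ and $\mu(\tau_i)$ together span a simplex of $J*c$. This simplex lies in $J*\partial c$ if the original one lies in $\partial\CP_c$. It follows that $\mu$ is simplicial, and that $\lambda$ and $\mu$ are equivariantly homotopic as maps
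$$(\CP_c,\partial\CP_c)\to(J*c,J*\partial c).$$

Let $\Sigma\subset\CP_c$ be the subcomplex of simplices whose stabilizer in $\Lambda$ has Hirsch length greater than $j$. By definition, $\mu(\Sigma)\subset J$. So $\mu_*$ factors through $H^\Lambda_{D-1}(\CP_c,\partial\CP_c\cup\Sigma)$, and this group is non-zero by \eqref{eq:nonzero}. Outside $\Sigma$ all stabilizers have cohomological dimension at most $j$. Lemma \ref{vanish} and \eqref{eq:dimP} now give
$$D-1\le\dim\CP+j\le\dim C+g-1+j.$$
Since $d=D-g$, this is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilbert}]
The lattice $\Gamma$ is arithmetic \cite{Margulis}. As it is non-uniform, it is commensurable, up to an automorphism of $\SL(2,\BR)^m$, with $\SL(2,\CO)=\Sp(2,\CO)$ for a totally real field of degree $m$. Since $m\ge2$, the ring $\CO$ has infinitely many units. The Main Theorem applies with $g=1$ and $s=0$, and the error term vanishes.
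\end{proof}

\end{document}
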